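\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\operatorname{tr}_{#1}{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The degenerate J-flow without a stability assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the J-flow on a compact K\"ahler manifold has a unique solution with bounded Laplacian on finite time intervals, for every smooth closed semipositive twisting form. If this form has positive volume then, with no further condition on the cohomology classes, the normalized flow converges to the solution of the critical equation at the minimal slope. We also extend the numerical stability criterion to such forms.
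\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of dimension $n\ge2$, with a K\"ahler metric $\chi_0$ and a smooth closed $(1,1)$ form $\omega_0\ge0$. Write $\chi_\varphi=\chi_0+dd^c\varphi$, and let $\mathcal P_{\chi_0}$ consist of the smooth $\varphi$ with $\chi_\varphi>0$. We study the \emph{J-flow}
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=c_0-\tr{\chi_\varphi}{\omega_0},\qquad \varphi|_{t=0}=\varphi_0\in\mathcal P_{\chi_0}.
\end{equation}
Here $c_0=s(M)$, where the slope of an irreducible subvariety $V$ of dimension $p\ge1$ is
$$s(V)=\frac{p\int_V\chi_0^{p-1}\wedge\omega_0}{\int_V\chi_0^p}.$$

Suppose first that $\omega_0$ is K\"ahler. The flow is then due to Donaldson \cite{Do} and X.X.~Chen \cite{Ch1}, and it exists for all time \cite{Ch2}. Extending \cite{W1,W2}, Song-Weinkove \cite{SW1} showed that it converges smoothly exactly when
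\begin{equation}\label{cone}
c_0\chi^{n-1}-(n-1)\chi^{n-2}\wedge\omega_0>0\quad\text{for some K\"ahler }\chi\in[\chi_0].
\end{equation}
By work of G.~Chen \cite{C}, Datar-Pingali \cite{DaP} and Song \cite{S}, this is equivalent to
\begin{equation}\label{num}
s(V)<c_0\quad\text{for all irreducible }V\subsetneq M\text{ with }\dim V\ge1.
\end{equation}
The boundary case was studied in \cite{FLSW,Mu,FM}, among others. For arbitrary classes, Datar-Mete-Song \cite{DMS} introduced the \emph{minimal slope}
\begin{equation}\label{zeta}
\zeta=\inf\frac{n\int_X\gamma^{n-1}\wedge\pi^*\omega_0}{\int_X\gamma^n}.
\end{equation}
The infimum is over all \emph{models}: modifications $\pi:X\to M$ together with a K\"ahler metric $\gamma$ on $X$ such that $\pi^*[\chi_0]-[\gamma]$ is the class of an effective real divisor. (Big and nef classes are allowed in \cite{DMS}, which gives the same number.) Liu \cite{L1} recently proved that the flow always converges to a current solving the critical equation with constant $\zeta$, smoothly outside an analytic set.

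When $\omega_0$ is not K\"ahler, \eqref{flow} is called the \emph{degenerate J-flow}. It was introduced by Song-Weinkove \cite{SW2}, who proved existence, uniqueness and convergence for $n=2$. T\^o \cite{To} extended their theorem to all dimensions. Both results assume the stability condition \eqref{cone}. Both also assume that $\omega_0$ degenerates in a controlled way along an effective divisor $D$:
\begin{equation}\label{old}
\omega_0\ge C^{-1}|\sigma|_H^{2\beta}\chi_0,\qquad\omega_0-\rho R_H\ge C^{-1}\chi_0,
\end{equation}
where $\sigma$ is a section defining $D$, $H$ is a Hermitian metric with curvature $R_H$, and $C,\beta,\rho>0$.

In this paper we remove both assumptions. The open set
$$U=\{x\in M\mid\omega_0(x)>0\}$$
need not be connected or dense. For semipositive forms put $\tr{\chi}{\omega}=\lim_{\delta\to0^+}\tr{\chi+\delta\chi_0}{\omega}\in[0,\infty]$. Pointwise expressions in a positive current always refer to its absolutely continuous part, and hold almost everywhere. By a \emph{solution} of \eqref{flow} we mean a continuous function $\varphi$ on $M\times[0,\infty)$ with $\varphi(0)=\varphi_0$ and $\chi_\varphi\ge0$, such that $\dot\varphi$ and $dd^c\varphi$ are bounded on each $M\times[0,T]$ and
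\begin{equation}\label{weak}
\tr{\chi_\varphi}{\omega_0}\le c_0-\dot\varphi,\qquad(c_0-\dot\varphi)\chi_\varphi^n=n\chi_\varphi^{n-1}\wedge\omega_0.
\end{equation}
This is \eqref{flow} wherever $\chi_\varphi>0$, and in particular on $U$. Our main result is the following.

\begin{theorem}\label{main}
Let $\omega_0\ge0$ be any smooth closed $(1,1)$ form. For every $\varphi_0\in\mathcal P_{\chi_0}$, the degenerate J-flow has a unique solution $\varphi$. It is smooth on $U\times(0,\infty)$, and $\dot\varphi$ is bounded independently of $t$. As $t\to\infty$, $\dot\varphi\to c_0-\zeta$ outside a pluripolar set.

Assume in addition that $\int_M\omega_0^n>0$. Then:
\begin{enumerate}
\item[(i)] There is exactly one $\varphi_\infty\in\PSH_{\chi_0}(M)$ with $\sup_M\varphi_\infty=0$ and $\tr{\chi_{\varphi_\infty}}{\omega_0}\le\zeta$.
\item[(ii)] There is a function $\psi$ with analytic singularities along a proper analytic set $Z$, independent of $\varphi_0$, and there are constants $A,C$, such that for all $t$,
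$$\varphi-\sup_M\varphi\ge\psi-C,\qquad\chi_\varphi\le Ce^{-A\psi}\chi_0.$$
\item[(iii)] As $t\to\infty$, $\varphi-\sup_M\varphi\to\varphi_\infty$ in $L^1(M)$, in $C^{1,\alpha}_{\rm loc}(M\setminus Z)$ for all $\alpha<1$, and in $C^\infty_{\rm loc}(U\setminus Z)$. The limit solves
\begin{equation}\label{crit}
n\chi_{\varphi_\infty}^{n-1}\wedge\omega_0=\zeta\chi_{\varphi_\infty}^n\quad\text{on }M\setminus Z.
\end{equation}
\end{enumerate}
\end{theorem}

The condition $\int_M\omega_0^n>0$ only says that $U$ is nonempty. Without it both (i) and (ii) can fail; see Remark \ref{sharp}. Our second result gives a cohomological condition under which $Z$ is empty.

\begin{theorem}\label{stable}
Let $\omega_0\ge0$ be a smooth closed $(1,1)$ form with $\int_M\omega_0^n>0$. Then \eqref{cone} and \eqref{num} are equivalent. If they hold, then $\zeta=c_0$ and we can take $Z=\emptyset$. Thus $\chi_\varphi\le C\chi_0$ on $M\times[0,\infty)$. Moreover $\varphi(t)$ converges, without normalization, in $C^{1,\alpha}(M)$ and $C^\infty_{\rm loc}(U)$.
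\end{theorem}

For K\"ahler $\omega_0$, Theorem \ref{main} reduces to the existence and convergence results of Liu. Under \eqref{cone} and \eqref{old}, our solution is the one in \cite{SW2} and in the untwisted case of \cite{To}, since it is the limit of the same approximating flows. Even there Theorem \ref{stable} is stronger, because those papers bound $\chi_\varphi$ only away from $D$.

The main new estimate is Lemma \ref{key}, a second order inequality whose constant depends on the $C^4$ norm of $\omega_0$ and on no lower bound. It is proved in Section \ref{est} and used in Section \ref{exist} to construct the flow. Section \ref{sub} treats subsolutions. There we follow Liu \cite{L1} in describing $\zeta$ by subsolutions and in regularizing them with Bergman kernels. The passage from time averages to large time limits is also his. We include proofs, since we need these facts for degenerate forms. The mass concentration and uniqueness arguments of \cite{L1} are replaced by a minimax argument, Proposition \ref{strict}, which only uses the volume of $\omega_0$. The theorems are proved in Section \ref{proofs}.

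We end with some notation. We take $dd^c=\sqrt{-1}\partial\ov\partial$ and $V_0=\int_M\chi_0^n$. We write $P_\omega(\chi)$ for the sum of the $n-1$ largest eigenvalues of $\omega$ with respect to $\chi$. It is the largest trace of $\omega$ on a hyperplane, and \eqref{cone} says that $P_{\omega_0}(\chi)<c_0$. A function $\psi\in\PSH_{\chi_0}(M)$ has \emph{analytic singularities} along $Z$ if it is smooth off $Z$, tends to $-\infty$ along $Z$, and the pull-back of $\chi_\psi$ by some composition of blow-ups with smooth centers is a smooth form plus an effective real divisor. We use the regularized maximum $\rmax$ of \cite[I.5.18]{De2}; for smooth $u_j$, the form $\chi_{\rmax u_j}$ dominates a pointwise convex combination of the $\chi_{u_j}$. We freely use the $L^1$ compactness of $\{u\in\PSH_{\chi_0}(M)\mid\sup_Mu=0\}$. Constants $C$ may change from line to line.

\section{Estimates for the approximating flows}\label{est}

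From now on we replace $\varphi$ by $\varphi-c_0t$, which removes $c_0$ from \eqref{flow} and \eqref{weak}. For $0<\ve\le1$ put $\omega_\ve=\omega_0+\ve\chi_0$. By \cite{Ch2}, the flow
$$\dot\varphi_\ve=-\tr{\chi_{\varphi_\ve}}{\omega_\ve},\qquad\varphi_\ve|_{t=0}=\varphi_0,$$
has a smooth solution for all time. The goal of this section is the following.

\begin{proposition}\label{mainprop}
Let $\psi\le0$ have analytic singularities along $Z$, and suppose that for some $\ell,\delta>0$,
$$\chi_\psi\ge\delta\chi_0,\qquad P_{\omega_0}(\chi_\psi)\le\ell-4\delta\qquad\text{on }M\setminus Z.$$
Let $\ve\le\delta^2/n$, and let $a\in C^1([0,T])$ satisfy $a'\le-\ell+\delta$ and $a\le\sup_M\varphi_\ve+K$. Then on $M\times[0,T]$,
$$\varphi_\ve-a\ge\psi-C,\qquad\chi_{\varphi_\ve}\le Ce^{A(\varphi_\ve-a-\psi)}\chi_0,$$
where $A,C$ depend only on $\chi_0,\omega_0,\varphi_0,\psi,\ell,\delta$ and $K$.
\end{proposition}

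We drop the subscript $\ve$ in this section and write
$$\chi=\chi_\varphi,\quad f=\tr{\chi}{\omega}=-\dot\varphi,\quad h^{\ov ji}=\chi^{\ov jp}\chi^{\ov qi}\omega_{p\ov q},\quad L=h^{\ov ji}\partial_i\partial_{\ov j}.$$
The first lemma is from \cite{Ch2} and \cite{L1}.

\begin{lemma}\label{time}
We have $0<f\le C$, and hence $\chi\ge C^{-1}\omega$, with $C$ independent of $\ve$ and $t$. For each $x$, the function $\tau\mapsto\varphi(x,\tau^2)$ is concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
The first claim follows from $\dot f=Lf$. Differentiating again and using the Cauchy-Schwarz inequality,
$$(\partial_t-L)\dot f=2\operatorname{tr}(\chi^{-1}\dot\chi\chi^{-1}\dot\chi\chi^{-1}\omega)\ge2\dot f^2/f.$$
So $q=f+2t\dot f$ satisfies $(\partial_t-L)q\ge(2\dot f/f)q$, and $q\ge0$ by the maximum principle. Finally, $\partial_\tau^2\varphi(x,\tau^2)=-2q$.
\end{proof}

For any Hermitian metric $\gamma$, $(1,0)$ form $\xi$ and $(1,0)$ vector $Y$,
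\begin{equation}\label{square}
|\xi|^2_\gamma\ge2\Re\xi(Y)-|Y|_\gamma^2,
\end{equation}
with equality if $\xi_i=\gamma_{i\ov j}\ov{Y^j}$. At a given point write $\omega=\sqrt{-1}\sum_a\xi^a\wedge\ov{\xi^a}$, where the $\xi^a$ are $\chi$-orthogonal and $m=|\xi^1|^2_\chi$ is the smallest eigenvalue of $\omega$ with respect to $\chi$. Define vectors $X_a$ by $\xi^a_i=\chi_{i\ov j}\ov{X^j_a}$. Then
$$h^{\ov ji}=\sum_aX_a^i\ov{X_a^j},\qquad\xi^a(X_a)=|\xi^a|_\chi^2,\qquad|X|^2:=\sum_a|X_a|^2_{\chi_0}=\tr{h}{\chi_0}.$$
Applying \eqref{square} for $a\ge2$, together with Ky Fan's characterization of sums of eigenvalues, we get for every Hermitian metric $\gamma$,
\begin{equation}\label{algebra}
\tr{h}{\gamma}-2f=\sum_a\bigl(|X_a|_\gamma^2-2\xi^a(X_a)\bigr)\ge-2m-P_\omega(\gamma).
\end{equation}

We now come to the second order inequality. The computation in \cite{SW2} produces terms containing $\omega^{-1}$, which is where \eqref{old} enters. A smooth square root of $\omega$ would avoid them, but no such root is available with uniform bounds. We use instead a square root of its Taylor polynomial along a line.

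\begin{lemma}\label{key}
Fix $(x_0,t_0)$ and normal coordinates for $\chi_0$ centered at $x_0$, and put $\tilde\lambda=\chi_{1\ov1}/(\chi_0)_{1\ov1}$. Then at $(x_0,t_0)$,
$$(\partial_t-L)\log(1+\tilde\lambda)\le C(1+\tr{h}{\chi_0}),$$
where $C$ depends only on $\chi_0$ and $\|\omega\|_{C^4}$.
\end{lemma}

Here the normal coordinates are taken from a fixed compact family, invariant under unitary changes.

\begin{proof}
Let $e\in\{1,\sqrt{-1}\}$ and consider the real line $z=(er,0,\dots,0)$. Let $\Omega_3(r)$ be the cubic Taylor polynomial of the matrix $(\omega_{i\ov j})$ along it. For a uniform $N$,
$$\Omega(r):=\Omega_3(r)+Nr^4I\ge0\quad\text{for all }r\in\mathbb R.$$
Indeed, for small $|r|$ this follows from Taylor's theorem and $\omega\ge0$, and for the remaining $r$ the last term dominates.

The matrix Fej\'er-Riesz theorem says that an $n\times n$ matrix polynomial of degree $2d$ which is Hermitian and semipositive on $\mathbb R$ equals $\Xi(r)\Xi(r)^*$ for an $n\times n$ matrix polynomial $\Xi$ of degree $d$. (See \cite{DR} for the circle, and apply a Cayley transform.) Hence
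$$\Omega_{i\ov j}(r)=\sum_a\xi^a_i(r)\ov{\xi^a_j(r)},$$
with $\xi^a(r)$ quadratic in $r$. The coefficients of $\xi^a(r)$ are uniformly bounded, because $\operatorname{tr}\Omega\le C$ on $[-1,1]$. Multiplying $\Xi$ on the right by a unitary matrix, we arrange that $\xi^a(0)$ is the form $\xi^a$ chosen above at $x_0$.

Put $\lambda=\chi_{1\ov1}$. Define constants $q_a$ and holomorphic vector fields $Y_a$ by
$$q_a=-\frac{X_a\lambda}{1+\lambda}(x_0),\qquad Y_a=X_a+q_az^1\partial_1.$$
By \eqref{square}, along our line,
$$f+O(r^4)=\sum_a|\xi^a(r)|^2_\chi\ge\sum_a\bigl(2\Re\xi^a(r)(Y_a)-|Y_a|_\chi^2\bigr),$$
with equality at $r=0$. Therefore at $r=0$,
$$\frac{d^2}{dr^2}\Bigl(f+\sum_a|Y_a|_\chi^2\Bigr)\ge-C(|X|+|q|).$$
The fields $Y_a$ do not depend on $e$. Adding the inequalities for the two values of $e$,
$$\dot\lambda=-\partial_1\partial_{\ov1}f\le\partial_1\partial_{\ov1}\sum_a|Y_a|^2_\chi+C(|X|+|q|).$$
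Since $\chi$ is closed, $\partial_1\partial_{\ov1}\chi_{i\ov j}=\partial_i\partial_{\ov j}\lambda$ and $\partial_{\ov1}\chi_{1\ov j}=\partial_{\ov j}\lambda$. So at $x_0$,
$$\partial_1\partial_{\ov1}\sum_a|Y_a|^2_\chi=L\lambda+2\Re\sum_aq_a\ov{X_a\lambda}+\lambda|q|^2=L\lambda-\frac{|\partial\lambda|_h^2}{1+\lambda}-|q|^2.$$
The last term absorbs $C|q|$, and we obtain
$$(\partial_t-L)\log(1+\lambda)\le\frac{C(1+|X|)}{1+\lambda}.$$
As $(\chi_0)_{1\ov1}=1+O(|z|^2)$, replacing $\lambda$ by $\tilde\lambda$ changes the left side by at most $C|X|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $w=\varphi-a-\psi$, which tends to $+\infty$ along $Z$, and let $w_0$ be its minimum on $M\times[0,T]$. Since $\ve\le\delta^2/n$, we have $P_\omega(\chi_\psi)\le\ell-3\delta$. With $\eta=\delta/\ell$ this gives $P_\omega((1-\eta)\chi_\psi)\le\ell-2\delta$. By \eqref{algebra},
$$(\partial_t-L)w=\tr{h}{\chi_\psi}-2f-a'\ge\eta\delta\tr{h}{\chi_0}+\delta-2m.$$
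Let $\lambda_1$ be the largest eigenvalue of $\chi$ with respect to $\chi_0$, so that $m\le C/\lambda_1$. Consider a maximum point of $\log(1+\lambda_1)-Aw$. If it occurs at $t=0$, then $\lambda_1\le C$ there. Otherwise choose $\partial_1$ to be an eigenvector for $\lambda_1$. Then $\log(1+\tilde\lambda)-Aw$ has a local maximum at the same point, and Lemma \ref{key} gives
$$0\le C(1+\tr{h}{\chi_0})-A(\eta\delta\tr{h}{\chi_0}+\delta-2m).$$
For $A$ large this forces $m\ge\delta/4$, so again $\lambda_1\le C$. Hence
\begin{equation}\label{c2}
\chi\le Ce^{A(w-w_0)}\chi_0.
\end{equation}

It remains to bound $w_0$ from below. As in \cite{W1,W2}, we deduce this from \eqref{c2}. At a time when $w_0$ is attained, let $g=e^{-A(w-w_0)}$. This function is continuous on $M$, with $g\ge0$ and $\max_Mg=1$. Off $Z$ we have $dd^cg\ge-Ag\chi\ge-C\chi_0$, and this extends across $Z$ since $g$ is bounded. The mean value inequality on a small ball about the maximum gives $\int_Mg\chi_0^n\ge C^{-1}$. So $w\le w_0+C$ on a set of volume at least $C^{-1}$. But $w\ge\varphi-\sup_M\varphi-K$, and the right side is bounded in $L^1$. Thus $w_0\ge-C$.
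\end{proof}

\section{Existence and uniqueness of the flow}\label{exist}

Call a function $G(x,\chi)$ \emph{admissible} if $G(x,\chi)=g(x,\chi^{-1})$, where $g$ is continuous on the bundle of semipositive Hermitian forms on $T^*M$, and is convex, nondecreasing and homogeneous of degree one on each fiber. Examples are $\tr{\chi}{\beta}$ and $P_\beta(\chi)$ for a continuous form $\beta\ge0$, and their combinations with continuous nonnegative coefficients. We extend $G$ to $\chi\ge0$ as we did the trace. Since matrix inversion is convex, $G$ is convex, nonincreasing and lower semicontinuous in $\chi$.

\begin{lemma}\label{lsc}
Let $G$ be admissible, and let $v_j\to v$ in $L^1_{\rm loc}$ be $\chi_0$-plurisubharmonic on an open set. For any compactly supported continuous volume form $\mu\ge0$,
$$\int G(\chi_v)\mu\le\liminf_j\int G(\chi_{v_j})\mu.$$
In particular, if $G(\chi_{v_j})\le g_j$ and $g_j\to g$ in $L^1_{\rm loc}$, then $G(\chi_v)\le g$.
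\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit. The absolutely continuous parts of the $\chi_{v_j}$ are locally bounded in $L^1$. By Koml\'os' theorem \cite{K}, the Ces\`aro means of a further subsequence converge almost everywhere, say to $\gamma$. Fatou's lemma gives $\gamma\le\chi_v$, so $G(\chi_v)\le G(\gamma)$. Now use the convexity and lower semicontinuity of $G$, and Fatou's lemma again.
\end{proof}

Apply Proposition \ref{mainprop} with $\psi=0$, $\delta=1$, $\ell$ large and $a=-\ell t$. We get $\chi_{\varphi_\ve}\le Ce^{Ct}\chi_0$ for small $\ve$. With Lemma \ref{time}, the $\varphi_\ve$ are equicontinuous on each $M\times[0,T]$. By the maximum principle they increase as $\ve\downarrow0$. So they converge uniformly on $M\times[0,T]$ to a function $\varphi$, with the same bounds on $\dot\varphi$ and $\chi_\varphi$, and $\varphi$ is concave in $\sqrt t$.

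\begin{lemma}\label{compare}
Let $v:M\times[0,\infty)\to[-\infty,\infty)$ be upper semicontinuous, $\chi_0$-plurisubharmonic in $x$, and uniformly Lipschitz in $t$ on finite intervals. If $\dot v+\tr{\chi_v}{\omega_0}\le0$ and $v(0)\le\varphi_0$, then $v\le\varphi$.
\end{lemma}

\begin{proof}
Let $u=(1-\delta)v+\delta\varphi_0-C\delta t$ and $\ve=\delta^2$. Then $\chi_u\ge\delta\chi_{\varphi_0}$, and by convexity $\dot u+\tr{\chi_u}{\omega_\ve}\le-2\delta$ if $C$ is large. Suppose that $u-\varphi_\ve$ has a positive maximum on $M\times[0,T]$, at $(x_0,t_0)$. Then $t_0>0$. Near this point, mollify a local potential of $\chi_u$ in space and time. By Jensen's inequality and the continuity of $\omega_\ve$, we get smooth functions $u_r$ with $\dot u_r+\tr{\chi_{u_r}}{\omega_\ve}\le-\delta$ for small $r$.

In coordinates centered at $x_0$, the function $u_r-\varphi_\ve-|z|^4-(t-t_0)^2$, restricted to $t\le t_0$, has local maxima tending to $(x_0,t_0)$ as $r\to0$. There $\dot u_r\ge\dot\varphi_\ve-o(1)$ and $\chi_{u_r}\le\chi_{\varphi_\ve}+o(1)$, a contradiction. So $u\le\varphi_\ve$, and we let $\delta\to0$.
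\end{proof}

\begin{proposition}\label{existence}
The function $\varphi$ is the unique solution of the degenerate J-flow, and it is smooth on $U\times(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\bar\varphi$ be the average of $\varphi$ over a time interval $[t_1,t_2]$. Then
\begin{equation}\label{average}
\tr{\chi_{\bar\varphi}}{\omega_0}\le\frac{\varphi(t_1)-\varphi(t_2)}{t_2-t_1}.
\end{equation}
Indeed, this holds for $\varphi_\ve$ by convexity, and passes to the limit by Lemma \ref{lsc}. Letting $t_2\to t_1$ gives the inequality in \eqref{weak}.

Next consider $\mathcal I(u)=\frac1{(n+1)V_0}\sum_{j=0}^n\int_Mu\,\chi_u^j\wedge\chi_0^{n-j}$, which satisfies
\begin{equation}\label{cocycle}
\mathcal I(u)-\mathcal I(v)=\frac1{(n+1)V_0}\sum_{j=0}^n\int_M(u-v)\chi_u^j\wedge\chi_v^{n-j}.
\end{equation}
Along a path $u(t)$ with $\dot u$ and $dd^cu$ bounded, the products in \eqref{cocycle} are weak-$*$ continuous in $L^\infty$ by Bedford-Taylor convergence. So $\frac d{dt}\mathcal I(u)=V_0^{-1}\int_M\dot u\chi_u^n$ for almost every $t$. Applying this to $\varphi_\ve$ and letting $\ve\to0$,
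\begin{equation}\label{I}
\mathcal I(\varphi(t))=\mathcal I(\varphi_0)-c_0t.
\end{equation}
Thus $-\dot\varphi\chi_\varphi^n-n\chi_\varphi^{n-1}\wedge\omega_0$ has integral zero. It is nonnegative by the inequality just proved, so it vanishes, and $\varphi$ is a solution.

If $\varphi'$ is another solution, then $\varphi'\le\varphi$ by Lemma \ref{compare}, and $\varphi'$ also satisfies \eqref{I}. By \eqref{cocycle}, $\varphi'=\varphi$ almost everywhere with respect to $\chi_{\varphi'}^n$. The domination principle \cite[Corollary 2.5]{BEGZ} then gives $\varphi'\ge\varphi$ everywhere.

On compact subsets of $U\times[0,\infty)$, the metrics $\omega_\ve$ and $\chi_{\varphi_\ve}$ are uniformly equivalent to $\chi_0$. The equation is concave, so the parabolic Evans-Krylov estimate (see \cite{Chu}) and Schauder theory give interior estimates of all orders.
\end{proof}

\section{Subsolutions at the minimal slope}\label{sub}

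For $\ell\ge0$ let
$$\mathcal S_\ell=\{v\in\PSH_{\chi_0}(M)\mid\tr{\chi_v}{\omega_0}\le\ell\}.$$
This set is convex, and closed in $L^1$ by Lemma \ref{lsc}. The next lemma is Liu's refinement \cite{L1} of Demailly's approximation theorem \cite{De1}, stated in the generality we need.

\begin{lemma}\label{reg}
Let $G$ be admissible, $v\in\PSH_{\chi_0}(M)$ with $G(\chi_v)\le\ell$, and $\ve>0$. There is a function $\psi$ with analytic singularities such that $\|\psi-v\|_{L^1}\le\ve$ and, away from its poles, $G(\chi_\psi)\le\ell+\ve$ and $\chi_\psi\ge\delta\chi_0$ for some $\delta>0$. There is also a model $(X,\gamma)$ with $G(\gamma)\le\ell+2\ve$ on the set where $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
Replace $v$ by $(1-\delta)v$ and $G(\chi)$ by $G(\chi)+\delta^2\tr{\chi}{\chi_0}$. This increases $\ell$ by $O(\delta)$. So we may assume that $G(\chi)\ge c\tr{\chi}{\chi_0}$ with $c>0$, and the lower bound on $\chi_\psi$ will follow from the bound on $G$.

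\emph{Step 1.} Let $\phi$ be plurisubharmonic near a closed ball $\ov B\subset\mathbb C^n$, with $G_0(dd^c\phi)\le\ell$. Here $G_0$ is admissible, has constant coefficients, and is bounded below in the same way as $G$. Let $K_\phi$ be the Bergman kernel of $L^2(B,e^{-\phi})$ on the diagonal. We claim that $G_0(dd^c\log K_\phi)\le\ell$.

Mollifying $\phi$ preserves the hypothesis, and by Montel's theorem the corresponding kernels decrease to $K_\phi$. By Lemma \ref{lsc} we may therefore take $\phi$ smooth. Fix $x\in B$, and let $F$ be a holomorphic function of norm one orthogonal to all those vanishing at $x$. Let $p$ be an affine holomorphic function with $p(x)=0$, and put $\xi=dp$. The Bergman metric at $x$ is
$$|Y|^2_{dd^c\log K_\phi}=\sup\bigl\{|dF_1(Y)|^2/|F(x)|^2\ \big|\ F_1(x)=0,\ \|F_1\|=1\bigr\}.$$
Testing with $pF$ gives $|\xi|^2_{dd^c\log K_\phi}(x)\le\|pF\|^2$. Now $\ov pF$ is orthogonal to all holomorphic functions, so it is the minimal solution of $\ov\partial u=F\ov\xi$. H\"ormander's estimate yields
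$$|\xi|^2_{dd^c\log K_\phi}(x)\le\|\ov pF\|^2\le\int_B|\xi|^2_{dd^c\phi}|F|^2e^{-\phi}.$$
Thus $(dd^c\log K_\phi)^{-1}(x)$ is at most an average of $(dd^c\phi)^{-1}$, and the claim follows from Jensen's inequality.

\emph{Step 2.} Fix a small $\eta>0$. Take finitely many coordinate balls $B_j''\Subset B_j'\Subset B_j$, with the $B_j''$ covering $M$. Choose them so small that near $\ov{B_j}$ we have $\chi_0=dd^c\rho_j$ and $(1-\eta)G_j\le G\le(1+\eta)G_j$, where $G_j$ has constant coefficients. For large $k$ define on $B_j$
$$v_j=k^{-1}\log K_{k(\rho_j+v)}-\rho_j.$$
By Step 1, $G(\chi_{v_j})\le\frac{1+\eta}{1-\eta}\ell$. By \cite[Proposition 3.1]{De1}, $v_j\to v$ in $L^1_{\rm loc}$ as $k\to\infty$.

We also have $|v_i-v_j|\le C/k$ on $B_i'\cap B_j'$, with $C$ independent of $k$. To see this, let $x$ lie in this intersection and let $B\subset B_i\cap B_j$ be a ball about $x$ of fixed radius. Restricting to $B$ increases a Bergman kernel. It does so at $x$ by at most a factor $C$: given a holomorphic function on $B$, cut it off and correct it by H\"ormander's theorem with weight $k(\rho_j+v)+2n\log|z-x|$. On $B$ the two weights differ by a pluriharmonic function, so the two functions $K_{k(\rho+v)}e^{-k\rho}$ for $B$ agree up to a Jacobian factor.

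\emph{Step 3.} Choose smooth $\tau_j\le0$ with $\tau_j=0$ on $B_j''$ and $\tau_j=-1$ near $\partial B_j'$. For a large fixed $C_1$, put
$$\psi(x)=k^{-1}\rmax_{j:\,x\in B_j'}(kv_j+C_1\tau_j)(x).$$
By Step 2, the $j$th entry does not contribute near $\partial B'_j$. The form $\chi_\psi$ dominates a convex combination of the $\chi_{v_j}$, up to an error $-Ck^{-1}\chi_0$. Since $\chi_{v_j}\ge C^{-1}\chi_0$, we obtain the required bounds for $\eta$ small and $k$ large.

An orthonormal basis of each Bergman space generates the multiplier ideal $\mathcal I(kv)$ on $B_j$. Let $\pi:X\to M$ principalize this ideal. Locally on $X$, each kernel is a smooth positive function times the squared modulus of a generator, as in \cite[Section 3]{DP}. So $\psi$ has analytic singularities, and $\pi^*\chi_\psi$ is a smooth form $\gamma'\ge0$ plus an effective divisor. As $\pi$ is a composition of blow-ups, there is a model $(X,\gamma'')$. Take $\gamma=(1-\delta')\gamma'+\delta'\gamma''$ with $\delta'$ small.
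\end{proof}

Every model satisfies $\int_X\gamma^n\le V_0$, since $[\gamma]$ and $\pi^*[\chi_0]$ are nef and differ by an effective divisor. Also, a closed positive current in $[\gamma]$ defines one in $[\chi_0]$, by adding this divisor and pushing forward. The absolutely continuous part is unchanged.

\begin{lemma}\label{threshold}
$\mathcal S_\ell$ is nonempty if and only if $\ell\ge\zeta$. Moreover $\zeta\le c_0$, and $\limsup_{t\to\infty}t^{-1}\sup_M\varphi(t)\le-\zeta$.
\end{lemma}

\begin{proof}
If $\mathcal S_\ell\ne\emptyset$, Lemma \ref{reg} gives models with $\tr{\gamma}{\pi^*\omega_0}\le\ell+\ve$ for every $\ve>0$. Integrating against $\gamma^n$ shows that $\zeta\le\ell$.

Suppose that $t_j^{-1}\sup_M\varphi(t_j)\to-\ell$ with $t_j\to\infty$. Then $\varphi(t_j)/t_j\to-\ell$ in $L^1$. Applying \eqref{average} on $[0,t_j]$ and Lemma \ref{lsc}, we find $\mathcal S_\ell\ne\emptyset$, so $\ell\ge\zeta$. Since $\sup_M\varphi\ge\mathcal I(\varphi)$, \eqref{I} gives $\ell\le c_0$. In particular $\mathcal S_{c_0}\ne\emptyset$.

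Now apply this last fact to $(X,\gamma,\pi^*\omega_0)$ for any model, and push forward. We see that $\mathcal S_\ell\ne\emptyset$ whenever $\ell$ is one of the quotients in \eqref{zeta}. By compactness and Lemma \ref{lsc}, $\mathcal S_\zeta\ne\emptyset$.
\end{proof}

We will use two theorems of G.~Chen \cite[Theorems 1.1 and 1.11]{C}, for K\"ahler metrics $\gamma,\omega$ on a compact $n$-fold $X$. Slopes are taken with respect to this pair.
\begin{enumerate}
\item[(C1)] If $\sup_{V\subsetneq X}s(V)<s(X)$, then some K\"ahler $\chi\in[\gamma]$ has $P_\omega(\chi)<s(X)$.
\item[(C2)] If $P_\omega(\gamma)<c$ and $\Theta\ge0$ is a smooth $(n,n)$ form with $\int_X\Theta=(c-s(X))\int_X\gamma^n$, then some K\"ahler $\chi\in[\gamma]$ solves $\tr{\chi}{\omega}+\Theta/\chi^n=c$.
\end{enumerate}

The next proposition supplies the barriers for both the estimates and the uniqueness. The idea of solving an auxiliary equation whose right side comes from a dual variable goes back to Chiose \cite{Chi} and Popovici \cite{P} for the Monge-Amp\`ere equation. Liu \cite{L1} uses a related duality to identify $\zeta$.

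\begin{proposition}\label{strict}
Let $\theta:M\to[0,1]$ be continuous, and put
$$G_\theta(\chi)=(1-\theta)\tr{\chi}{\omega_0}+\theta P_{\omega_0}(\chi).$$
There exists $v\in\PSH_{\chi_0}(M)$ with
$$G_\theta(\chi_v)\le\zeta-b,\qquad b:=\frac3{8(\zeta+1)^nV_0}\int_M\theta\,\omega_0^n.$$
\end{proposition}

\begin{proof}
Put $c=\zeta+1$. Let $\mu$ be a smooth positive volume form of mass one, and let $0<\ve<1/2$. By Lemmas \ref{reg} and \ref{threshold}, there is a model $(X,\gamma)$ and a K\"ahler metric $\omega=\pi^*\omega_0+\ve'\gamma$ with $\tr{\gamma}{\omega}\le\zeta+\ve$. Let $s\le\zeta+\ve$ be the slope of $(X,\gamma,\omega)$, and put $\kappa=c-s\ge1/2$ and $V_\gamma=\int_X\gamma^n$. We omit $\pi^*$ from the notation. By (C2), there is a K\"ahler $\chi\in[\gamma]$ with
$$\tr{\chi}{\omega}+\kappa\rho=c,\qquad\text{where }\mu=\rho\nu,\quad\nu=\chi^n/V_\gamma.$$
Both $\mu$ and $\nu$ have mass one, so
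$$\int_X(\tr{\chi}{\omega})\,\mu=c-\kappa\int_X\rho^2\nu=s-\kappa\int_X(\rho-1)^2\nu.$$
Let $m$ be the smallest eigenvalue of $\omega_0$ with respect to $\chi$. All the eigenvalues are at most $c$, so $m\le c$ and $m\nu\ge\omega_0^n/(c^{n-1}V_0)$. Since $G_\theta(\chi)\le\tr{\chi}{\omega}-\theta m$ and $(\rho-1)^2+\rho\ge3/4$,
\begin{align*}
\int_XG_\theta(\chi)\mu&\le s-\int_X\bigl(\kappa(\rho-1)^2+\theta m\rho\bigr)\nu\\
&\le s-\frac1{2c}\int_X\theta m\bigl((\rho-1)^2+\rho\bigr)\nu\le\zeta+\ve-b.
\end{align*}

Let $\mathcal K$ be the compact convex set of $v\in\mathcal S_c$ with $\int_Mv\chi_0^n=0$. Pushing $\chi$ forward and letting $\ve\to0$, we have shown that
$$\sup_\mu\min_{v\in\mathcal K}\int_MG_\theta(\chi_v)\mu\le\zeta-b.$$
The integral is finite, affine in $\mu$, and convex and lower semicontinuous in $v$. By the minimax theorem \cite{F}, we may exchange the supremum and the minimum. So a single $v$ works for all $\mu$, which is the assertion.
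\end{proof}

\begin{lemma}\label{rigid}
No $v\in\mathcal S_\zeta$ is smooth, with $\chi_v>0$ and $\tr{\chi_v}{\omega_0}<\zeta$, on a nonempty open set.
\end{lemma}

\begin{proof}
Otherwise $\tr{\chi_v}{(\omega_0+\beta)}\le\zeta$, where $\beta$ is $\chi_0$ times a small nonzero cut-off function. By Lemma \ref{reg}, for every $\ve>0$ there is a model with $\tr{\gamma}{(\omega_0+\beta)}\le\zeta+\ve$. Integrating and using \eqref{zeta} gives $\int_X(\tr{\gamma}{\beta})\gamma^n\le\ve V_0$. The eigenvalues of $\beta$ with respect to $\gamma$ are at most $\zeta+\ve$, so
$$0<\int_M\beta^n\le(\zeta+\ve)^{n-1}\int_X(\tr{\gamma}{\beta})\gamma^n\le(\zeta+\ve)^{n-1}\ve V_0.$$
This is impossible for small $\ve$.
\end{proof}

The last lemma shows that one ball in $U$ controls a subsolution on all of $M$, including the region where $\omega_0$ degenerates.

\begin{lemma}\label{maxp}
Let $u,v\in\mathcal S_\zeta$, and let $W\subset U$ be a closed coordinate ball on which $u$ is finite and continuous. If $v\le u$ on $W$, then $v\le u$ on $M$.
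\end{lemma}

\begin{proof}
Take $\theta\not\equiv0$ supported in the interior of $W$, and let $v'$ be given by Proposition \ref{strict}, in which $b>0$. The potentials $(1-\delta)v+\delta v'$ satisfy $G_\theta\le\zeta-\delta b$. By Lemma \ref{reg}, there are $\psi_k\to v$ in $L^1$ with analytic singularities such that $\chi_{\psi_k}>0$ and $G_\theta(\chi_{\psi_k})<\zeta$ away from the poles. Fix $\eta>0$. By Hartogs' lemma, $\psi_k-\eta<u$ on $W$ for large $k$.

We claim that $\tilde u=\max(u,\psi_k-\eta)$ belongs to $\mathcal S_\zeta$. On $W$ it equals $u$. Off the support of $\theta$, both entries have trace at most $\zeta$. There we approximate $u$ by Lemma \ref{reg}, take regularized maxima, and pass to the limit by Lemma \ref{lsc}. This proves the claim.

The set $\{u<\psi_k-\eta\}$ is open and disjoint from $W$. On it $\tilde u$ is smooth, with $\chi_{\tilde u}>0$ and $\tr{\chi_{\tilde u}}{\omega_0}<\zeta$. By Lemma \ref{rigid} it is empty. Now let $k\to\infty$ and $\eta\to0$.
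\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that we have subtracted $c_0t$ from $\varphi$. Existence, uniqueness and smoothness on $U$ were proved in Proposition \ref{existence}. Take $v\in\mathcal S_\zeta$ with $v\le\varphi_0$. By Lemma \ref{compare}, $\varphi\ge v-\zeta t$. With Lemma \ref{threshold}, this shows that $\varphi(x,t)/t\to-\zeta$ whenever $v(x)>-\infty$. For such $x$, the concave functions $\tau\mapsto R^{-2}\varphi(x,R^2\tau^2)$ converge to $-\zeta\tau^2$ as $R\to\infty$. Their one-sided derivatives at $\tau=1$ therefore converge, which says that $\dot\varphi(x,t)\to-\zeta$.

Since $\dot\varphi$ is bounded, $\varphi(t+r)-\varphi(t)\to-\zeta r$ in $L^1$, uniformly for $r\in[0,1]$. Applying \eqref{average} on $[t,t+1]$ and Lemma \ref{lsc}, we conclude that
\begin{equation}\label{limitpoints}
\text{every $L^1$ limit point of }\varphi(t)-\sup_M\varphi(t)\text{ as $t\to\infty$ lies in }\mathcal S_\zeta.
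\end{equation}

Now assume that $\int_M\omega_0^n>0$. Proposition \ref{strict} with $\theta=1$, followed by Lemma \ref{reg}, gives $\psi$ and $\delta$ as in Proposition \ref{mainprop} with $\ell=\zeta$. They do not depend on $\varphi_0$. Put
$$a_1(t)=\frac1{V_0}\int_t^{t+1}\!\!\int_M\varphi\,\chi_0^n\,dr,\qquad a(t)=\int_0^t\min(a_1'(r),-\zeta+\delta)\,dr.$$
As $a_1'\to-\zeta$, the difference $a-a_1$ is eventually constant. Hence $|a-\sup_M\varphi|\le C$. For any $T$, we have $|\varphi_\ve-\varphi|\le1$ on $M\times[0,T]$ once $\ve$ is small. So Proposition \ref{mainprop} applies with $K$ independent of $T$, and letting $\ve\to0$ gives (ii).

Let $u$ be a limit point as in \eqref{limitpoints}. By (ii) it is continuous on $M\setminus Z$. Let $v\in\mathcal S_\zeta$ be arbitrary. Lemma \ref{maxp} gives $v\le u+\max_W(v-u)$ on $M$, for every closed ball $W\subset U\setminus Z$. Shrinking $W$ to a point and using upper semicontinuity,
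$$v\le u+(v-u)(x)\quad\text{on }M,\quad\text{for all }x\in U\setminus Z.$$
Thus $v-u$ equals a constant $b'$ on $U\setminus Z$, and $v\le u+b'$ on $M$. In particular $v$ is continuous on $U\setminus Z$. Lemma \ref{maxp} with the roles reversed gives $u+b'\le v$. This proves (i), and with \eqref{limitpoints} it gives convergence in $L^1$.

Convergence in $C^{1,\alpha}_{\rm loc}(M\setminus Z)$ follows from (ii). On compact subsets of $U\setminus Z$, the higher order estimates in the proof of Proposition \ref{existence} hold on the intervals $[t,t+1]$ uniformly in $t$, which gives smooth convergence. Finally, on compact subsets of $M\setminus Z$ the products $\chi_\varphi^j$ converge weak-$*$ in $L^\infty$, while $\dot\varphi\to-\zeta$ in $L^1$. So \eqref{crit} follows from \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Integrating over $V$ shows that \eqref{cone} implies \eqref{num}. For the converse, we first note a consequence of (C1) which holds for every smooth closed $\omega_0\ge0$:
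\begin{equation}\label{semi}
\sup_{V\subsetneq M}s(V)\le c_0\quad\Longrightarrow\quad\inf_{\phi\in\mathcal P_{\chi_0}}\max_MP_{\omega_0}(\chi_\phi)\le c_0.
\end{equation}
Indeed, replacing $\omega_0$ by $\omega_\ve$ adds $\ve\dim V$ to $s(V)$, so (C1) applies to $\omega_\ve$. Now assume \eqref{num}. Let $\psi$ and $Z$ be as in the previous proof, so that $P_{\omega_0}(\chi_\psi)\le c_0-4\delta$ off $Z$.

\emph{Step 1. We have $\sup_{V\subsetneq M}s(V)<c_0$.} (For related finiteness results in the K\"ahler case, see \cite{L2}.) By induction on dimension, it is enough to show the following for each irreducible $Y\subseteq M$ with $\dim Y\ge2$. There are a proper analytic set $Y'\subset Y$ and $\delta\in(0,1)$ such that $s(V)\le c_0-\delta^n$ for all $V\subsetneq Y$ not contained in $Y'$.

We first find a resolution $\pi:X\to Y$, a proper analytic set $X'\subset X$ containing the exceptional locus, and a function $u$ which is smooth on $X\setminus X'$ and tends to $-\infty$ along $X'$. We require that on $X\setminus X'$ the form $\gamma=\pi^*\chi_0+dd^cu$ satisfy $\gamma\ge\delta\pi^*\chi_0$, and that $\pi^*\omega_0$ have $\gamma$-trace at most $c_0-\delta$ on all proper subspaces. If $Y=M$, take $u=\psi$. Otherwise take an embedded resolution. Subtracting a small effective exceptional divisor from $\pi^*[\chi_0]$ gives a K\"ahler class on $X$, whose slope is less than $c_0$ because $s(Y)<c_0$. Apply Lemmas \ref{threshold} and \ref{reg} to this class, and add the divisor back.

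Put $Y'=\pi(X')$. Given $\ve>0$, use \eqref{semi} to choose $\phi\in\mathcal P_{\chi_0}$ with $P_{\omega_0}(\chi_\phi)\le c_0+\ve$. The form
$$\gamma_k=\pi^*\chi_0+dd^c\rmax(u,\pi^*\phi-k)$$
is smooth on $X$, and it equals $\gamma$ on open sets $X_k$ which exhaust $X\setminus X'$. Let $\tilde V$ be the strict transform of $V$, of dimension $p$. By convexity, the $\gamma_k$-trace of $\pi^*\omega_0$ along $\tilde V$ is at most $c_0+\ve$ almost everywhere. So by Stokes' theorem,
$$(c_0+\ve-s(V))\int_V\chi_0^p\ge\delta\int_{\tilde V\cap X_k}\gamma^p\ge\delta^{p+1}\int_{\tilde V\cap X_k}\pi^*\chi_0^p.$$
Letting $k\to\infty$ and $\ve\to0$ gives $s(V)\le c_0-\delta^n$.

\emph{Step 2. Condition \eqref{cone} holds.} We need strict inequality in \eqref{semi}, and we gain it by blowing up a point. Choose a ball $B\Subset U\setminus Z$, and let $\pi:\tilde M\to M$ be the blow-up of its center, with exceptional divisor $E$. Let $\sigma\in-c_1([E])$ be the standard smooth representative, supported in $\pi^{-1}(B)$. Fix $k$ with $c_0/n<k<c_0/(n-1)$. For small $r>0$,
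$$\tilde\chi=\pi^*\chi_0+r\sigma>0,\qquad\tilde\omega=\pi^*\omega_0+kr\sigma\ge0.$$
The slope of $\tilde M$ for this pair is
$$\tilde c=\frac{c_0V_0-nkr^n}{V_0-r^n}<c_0,$$
and it tends to $c_0$ as $r\to0$. Subvarieties of $E$ have slope at most $(n-1)k<c_0$.

Let $V\subsetneq M$ have dimension $p$ and multiplicity $\mathfrak m$ at the center. Passing to its strict transform decreases $\int_V\chi_0^p$ by $\mathfrak mr^p$, and $\int_V\chi_0^{p-1}\wedge\omega_0$ by $k\mathfrak mr^p$. Lelong's inequality gives $\mathfrak m\le C\int_V\chi_0^p$. So the slope changes by $O(r)$, uniformly in $V$. By Step 1, for small $r$ all proper subvarieties of $\tilde M$ have slope at most $\tilde c$.

By \eqref{semi} on $\tilde M$, there is a K\"ahler metric $\tilde\chi+dd^c\phi$ with $P_{\tilde\omega}(\tilde\chi+dd^c\phi)<c_0$. Outside $B$ this says that $\chi_\phi>0$ and $P_{\omega_0}(\chi_\phi)<c_0$. For $C$ large, $\rmax(\psi,\phi-C)$ equals $\psi$ near $\ov B$ and $\phi-C$ near $Z$. It is therefore smooth on $M$, and it defines a K\"ahler metric satisfying \eqref{cone}.

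\emph{Step 3. Convergence.} Apply Proposition \ref{mainprop} with a smooth $\psi$ given by \eqref{cone}, $\ell=c_0$ and $a=-c_0t$. This is allowed, since $\sup_M\varphi\ge\mathcal I(\varphi_0)-c_0t$ by \eqref{I}. We get $\varphi+c_0t\ge-C$. As $\mathcal I(\varphi+c_0t)$ is constant, it follows that $\int_M(\varphi+c_0t)\chi_0^n\le C$, and so $\varphi+c_0t\le C$. Hence $\zeta=c_0$ and $\chi_\varphi\le C\chi_0$. Now $\varphi-\sup_M\varphi$ converges uniformly by Theorem \ref{main}, and \eqref{I} shows that $\sup_M\varphi+c_0t$ converges too.
\end{proof}

\begin{remark}\label{sharp}
The hypothesis $\int_M\omega_0^n>0$ cannot be dropped from Theorem \ref{main}. For (i), let $M=M_1\times M_2$, $\chi_0=\chi_1+\chi_2$ and $\omega_0=\chi_1$. Every K\"ahler potential on $M_2$ is a stationary solution of \eqref{flow}, so the limit depends on $\varphi_0$.

For (ii) we use the rough currents of K3 dynamics, as in \cite{FT}. Let $M\subset(\mathbb P^1)^3$ be a very general surface of degree $(2,2,2)$. It is a K3 surface without $(-2)$-curves, so its K\"ahler cone is its positive cone, and it has an automorphism of positive entropy. The two nef eigenclasses are irrational and have square zero. By \cite{Ca}, each contains a unique closed positive current $T_\pm$, and these currents have continuous potentials. The measure $T_+\wedge T_-$ is not absolutely continuous, since by \cite{CD} that would make $M$ a Kummer example, which has $(-2)$-curves. This measure does not charge analytic sets. So one of the two currents, say $T_+$, fails to have locally bounded coefficients on every nonempty Zariski open set.

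Let $\omega_0$ be the pull-back of the Fubini-Study form from one factor, and let $\chi_0$ be a K\"ahler metric in $[T_+]+[\omega_0]$. Then $\zeta\le c_0=1$. Any $v\in\mathcal S_\zeta$ has $\chi_v\ge\omega_0$, and so $\chi_v=T_++\omega_0$. By \eqref{limitpoints} the flow converges weakly to this current, and (ii) fails for every $Z$.
\end{remark}

\begin{remark}
Two questions are not answered here. When $\omega_0^n\equiv0$, we do not know whether $\chi_{\varphi(t)}$ always converges as a current; we only prove \eqref{limitpoints}. When \eqref{num} fails, we do not identify the smallest possible $Z$. For K\"ahler $\omega_0$ in the boundary case, it is the union of the proper subvarieties of slope $c_0$ \cite{FM,L1}.
\end{remark}

\end{document}
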